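# Cloning idle data: a short proof of the ExpSpace bound for safety alternating one-register automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazić proved that nonemptiness of safety one-way alternating automata with one register, on infinite data words, is in ExpSpace. His proof introduces a class of faulty counter automata, translates into it, and analyses it by an inductive counting argument. We give a direct proof with two short lemmas and no intermediate model. A pigeonhole argument finds two similar moments in any run of doubly exponential length. Copying threads onto fresh data then turns the segment between them into a loop.

## 1. Introduction

### Previous results

Demri and Lazić [1] showed that nonemptiness of one-way alternating automata with one register is decidable but not primitive recursive on finite data words. On infinite data words it is undecidable, even with weak acceptance. For safety acceptance, where every infinite run accepts, the main result of Lazić [3], which extends [2], is the following.

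**Theorem 1 (Lazić).** *Nonemptiness of safety one-way alternating automata with one register on infinite data words is in ExpSpace.*

To my knowledge, the only previous proof is that of [2, 3]. It has two stages.

1. The automaton is translated into a "powerset counter automaton with nondeterministic transfers and incrementing errors". One verifies that the transfers obey a distributivity law and, by a simulation argument, that the errors do not change the language.
2. For these machines, a run of doubly exponential length is shown to imply an infinite run. The argument is an induction that bounds one group of counters at a time. Each round thins out a set of positions and constructs paths through a graph of transfers.

Related counting techniques are used for faulty channel machines in [4].

### What is new

We replace both stages by a direct proof of the following statement about the register automaton itself.

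**Theorem 2.** *Let $\mathcal A$ have $n$ states, and put*
$$N=2^{2^{(n+1)(n+2)}}.$$
*Suppose $\mathcal A$ has a run from a finite configuration $F$ on a data word $w$ of length $N$. Then there are a prefix $xv$ of $w$, with $v$ nonempty, and a permutation $\pi$ of the data such that $\mathcal A$ has an infinite run from $F$ on*
$$x\;v\;\pi(v)\;\pi^2(v)\cdots.$$

Theorem 1 follows by guessing a run of length $N$. As in [3], the bound has the form $2^{2^{O(n^2)}}$ and is independent of the starting configuration. In addition, we obtain an accepted word that is ultimately periodic up to renaming.

The new ingredient is the choice of what to track. Instead of asking which counters are large, we ask *which states are carried by data that are not read before a given deadline*. This is a subset of the $n$ states, and it shrinks as the deadline is postponed. Threads in these states can be copied freely, and the remaining threads are few enough to count.

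The plan of guessing a doubly exponential run is Lazić's, and his distributivity law reflects the same independence of threads that our copying uses. Storing configurations by counting data comes from [1]. Pumping up to a permutation is standard for register automata on finite words; see [5] and its references. Our rapidly growing scales are in the spirit of Rackoff [6].

Sections 2–4 contain the whole proof of Theorems 1 and 2. The only external result used is Savitch's theorem. For completeness, the appendix proves the matching lower bound and the consequence for temporal logic, following the ideas of [3]. We do not revisit the separate results of [3] on language inclusion.

## 2. Definitions

Fix a countably infinite set $\mathbb D$ of *data*. A *data word* over a finite alphabet $\Sigma$ is a finite or infinite sequence $(a_0,d_0)(a_1,d_1)\cdots$ over $\Sigma\times\mathbb D$.

An *automaton* $\mathcal A=(\Sigma,Q,q_I,\delta)$ has a finite state set $Q$ and an initial state $q_I$. For each $q\in Q$ and $a\in\Sigma$ it has two positive Boolean formulas, $\delta(q,a,=)$ and $\delta(q,a,\ne)$. They are built with $\wedge,\vee$ from $\top$, $\bot$ and atoms $p$ and ${\downarrow}p$, for $p\in Q$. The atom $p$ means "go to $p$ and keep the register". The atom ${\downarrow}p$ means "go to $p$ and store the current datum".

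For $A,B\subseteq Q$, write $(A,B)\models\varphi$ if $\varphi$ holds when the true atoms are the $p$ with $p\in A$ and the ${\downarrow}p$ with $p\in B$. For data $e,d$, let $\delta(q,a,e,d)$ be $\delta(q,a,=)$ if $e=d$, and $\delta(q,a,\ne)$ otherwise.

A *thread* is a pair $(q,e)\in Q\times\mathbb D$. A *configuration* $F$ is a set of threads, possibly infinite. The *type* of a datum $e$ in $F$ is $F(e)=\{q:(q,e)\in F\}$. There is a *step* from $F$ to $F'$ on $(a,d)$ if
$$(F'(e),F'(d))\models\delta(q,a,e,d)\qquad\text{for all }(q,e)\in F.\tag{1}$$
A *run* on a word is a sequence of consecutive steps on its letters. An infinite word is *accepted* if it has an infinite run from $\{(q_I,d_0)\}$.

Two properties are immediate from (1).

- **Monotonicity.** A step remains a step if its source is shrunk or its target is enlarged.
- **Symmetry.** Applying a permutation of $\mathbb D$ to a run and its word gives a run.

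**Agreement with the definition in [3].** There, each thread $(q,e)$ chooses a pair $(A,B)\models\delta(q,a,e,d)$ and is replaced by $(A\times\{e\})\cup(B\times\{d\})$. Call such a step *exact*. Exact steps satisfy (1), because the formulas are positive.

Conversely, suppose $G$ steps to $G'$ on $(a,d)$, and $F\subseteq G$. Letting each $(q,e)\in F$ choose $(G'(e),G'(d))$ gives an exact step from $F$ to a subset of $G'$. So every run contains an exact run with the same start and the same word, and the two definitions give the same language. Note that exact steps preserve finiteness of configurations.

## 3. Proof of Theorem 2

Fix a run $F=F_0,F_1,\dots,F_N$ on $w=(a_0,d_0)\cdots(a_{N-1},d_{N-1})$. By passing to an exact run, we may assume that every $F_t$ is finite.

Let $0\le t<u\le N$. Call a datum *idle on $[t,u)$* if it is not among $d_t,\dots,d_{u-1}$, and put
$$S(t,u)=\bigcup\{F_t(e): e\text{ is idle on }[t,u)\}\ \subseteq\ Q.$$
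For fixed $t$, this set can only shrink as $u$ grows.

The *profile* $P(t,u)$ is the following function on subsets $R\subseteq Q$:
$$
P(t,u)(R)=
\begin{cases}
* & \text{if } R\subseteq S(t,u),\\
|\{e:F_t(e)=R\}| & \text{otherwise.}
\end{cases}
$$
The profile determines $S(t,u)$, as the largest set with entry $*$. It depends on $u$ only through $S(t,u)$. A datum whose type is not contained in $S(t,u)$ cannot be idle, so
$$\text{every numerical entry of }P(t,u)\text{ is at most }u-t.\tag{2}$$

Theorem 2 is the combination of the next two lemmas.

**Lemma 3 (a profile repeats).** *There are $0\le i<j<u\le N$ with $P(i,u)=P(j,u)$.*

*Proof.* For $0\le k\le n+1$ let $L_k=2^{2^{k(n+2)}}$. Each $L_k$ divides the next, and $L_{n+1}=N$. Since $L_k\ge2$, we have $L_k+2\le L_k^2$. Hence, for $k\le n$,
$$(n+1)(L_k+2)^{2^n}<L_k^{2^{n+1}}\cdot L_k^{2^{n+1}}=L_{k+1}.\tag{3}$$

Consider a time $0\le t<N$, and let $u_k$ be the least multiple of $L_k$ greater than $t$. Then $u_0\le\dots\le u_{n+1}=N$, so
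$$S(t,u_0)\supseteq S(t,u_1)\supseteq\dots\supseteq S(t,u_{n+1}).$$
These are $n+2$ subsets of an $n$-element set, so $S(t,u_k)=S(t,u_{k+1})$ for some $k\le n$. Choose such a $k$ and give $t$ the label
$$\bigl(k,\ u_{k+1},\ P(t,u_{k+1})\bigr).$$

The profile in this label equals $P(t,u_k)$. By (2), its $2^n$ entries lie in $\{*,0,\dots,L_k\}$. So the number of labels with first component $k$ is at most
$$\frac N{L_{k+1}}\,(L_k+2)^{2^n}<\frac N{n+1},$$
by (3). There are therefore fewer than $N$ labels in total, and two times $i<j$ have the same label. Take $u$ to be its second component. ∎

**Lemma 4 (a repeated profile gives a loop).** *Suppose $i<j<u$ and $P(i,u)=P(j,u)$. Let $x$ consist of the first $i$ letters of $w$, and $v$ of the next $j-i$. Then, for some permutation $\pi$ of $\mathbb D$, there is a run from $F_0$ on $x\,v\,\pi(v)\,\pi^2(v)\cdots$.*

*Proof.* Call a datum *used* if it occurs in $w$ or in some $F_t$. There are finitely many used data. Split the unused data into two infinite sets $E$ and $E'$. Copy the states of the idle data onto every datum of $E$, by setting
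$$G_t=F_t\cup\bigl(S(t,u)\times E\bigr)\qquad(i\le t\le j).$$

*The sequence $G_i,\dots,G_j$ is a run on $v$.* Let $i\le t<j$. The threads of $F_t$ still satisfy (1), so consider a new thread $(q,e)\in S(t,u)\times E$. By definition, $q\in F_t(e')$ for some $e'$ that is idle on $[t,u)$. In particular $e'\ne d_t$, so
$$(F_{t+1}(e'),F_{t+1}(d_t))\models\delta(q,a_t,\ne).$$
The datum $e'$ is also idle on $[t+1,u)$, which gives $F_{t+1}(e')\subseteq S(t+1,u)=G_{t+1}(e)$. Moreover $F_{t+1}(d_t)=G_{t+1}(d_t)$ and $e\ne d_t$. Thus (1) holds for $(q,e)$.

*A renaming of $G_j$ is contained in $G_i$.* Since the profiles agree, $S(i,u)=S(j,u)$. Call this set $S$. Define $\rho$ on the data of nonempty type in $G_j$ as follows.

- For each $R\not\subseteq S$, the configurations $G_j$ and $G_i$ have equally many data of type $R$, all of them used. Map those of $G_j$ bijectively onto those of $G_i$.
- The remaining data have types contained in $S$. Map them injectively into $E$, where every datum has type $S$ in $G_i$.

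The map $\rho$ is injective. Its domain and range both avoid $E'$, so both have countably infinite complements. Hence $\rho$ extends to a permutation of $\mathbb D$, and $\rho(G_j)\subseteq G_i$.

Put $\pi=\rho^{-1}$, so that $G_j\subseteq\pi(G_i)$. By monotonicity there is a run on $v$ from $G_i$ to $\pi(G_i)$. By symmetry we obtain an infinite run
$$G_i\xrightarrow{\ v\ }\pi(G_i)\xrightarrow{\ \pi(v)\ }\pi^2(G_i)\xrightarrow{\ \pi^2(v)\ }\cdots.$$
Replace its first configuration by $F_i\subseteq G_i$, and prepend the run from $F_0$ to $F_i$ on $x$. ∎

## 4. Proof of Theorem 1

The infinite word in Theorem 2 has the same first letter and datum as $w$. Therefore $\mathcal A$ is nonempty if and only if some word of length $N$ has a run from $\{(q_I,d_0)\}$.

We guess such a run step by step. Of the current configuration we store only a table giving, for each nonempty $R\subseteq Q$, the number of data of type $R$. Initially it records one datum, of type $\{q_I\}$. A step is simulated as follows.

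1. Guess a letter $a$ and the type $R$ of the datum being read. In the first step, require $R=\{q_I\}$. If $R\ne\emptyset$, check that its count is positive and decrement it. A datum of empty type is always available.
2. Guess the next type $B$ of that datum. Check that $(B,B)\models\delta(q,a,=)$ for all $q\in R$.
3. Remove the other data from the table one at a time. For each, of type $T$ say, guess its next type $A$ and check that $(A,B)\models\delta(q,a,\ne)$ for all $q\in T$.

The nonempty next types are tallied in a second table, which then replaces the first. The algorithm accepts after $N$ successful steps.

By (1), this simulates precisely the steps in which unread data of empty type remain empty. These include all exact steps, so the algorithm is correct.

The total count grows by at most one per step. Thus we store $O(2^n)$ numbers, each at most $N+1$, in
$$O(2^n\log N)=2^{n^2+O(n)}$$
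bits. The guesses and formula evaluations need additional space polynomial in $|\mathcal A|$. Savitch's theorem [7] states that $\mathrm{NSPACE}(s)\subseteq\mathrm{DSPACE}(s^2)$ for space-constructible bounds $s$ that are at least logarithmic. Hence nonemptiness is in ExpSpace. ∎

## Appendix. The logic and the lower bound

Nothing here is needed for Theorems 1 and 2. The translation is the standard one, as in [1, 3]. The reduction uses Lazić's idea of identifying tape cells by data.

*Safety freeze LTL* has the formulas
$$\phi::=a\mid\top\mid\bot\mid{\uparrow}\mid\neg{\uparrow}\mid\phi\wedge\phi\mid\phi\vee\phi\mid\mathsf X\phi\mid\phi\,\mathsf R\,\phi\mid{\downarrow}\phi .$$
They are evaluated at a position $t$ with a register value $e$, initially $t=0$ and $e=d_0$. The atom $a$ means $a_t=a$, and $\uparrow$ means $d_t=e$. The operator $\downarrow$ sets the register to $d_t$, and $\mathsf X$ moves to the next position. The formula $\psi\,\mathsf R\,\chi$ says that $\chi$ holds from now on, either forever or up to and including a position where $\psi$ holds.

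**Theorem 5 (Lazić).** *Nonemptiness of the automata above and satisfiability of safety freeze LTL are both ExpSpace-complete.*

By Theorem 1, it suffices to translate formulas into automata and to prove hardness for formulas.

### From formulas to automata

Take a state $q_\psi$ for each subformula $\psi$ of $\phi$, with $q_\phi$ initial. Let $\circ\in\{=,\ne\}$. When $\psi$ is a letter, $\top$, $\bot$, $\uparrow$ or $\neg{\uparrow}$, let $\delta(q_\psi,a,\circ)$ be its truth value, which $a$ and $\circ$ determine. Let $\delta$ commute with $\wedge$ and $\vee$, and put
$$
\begin{aligned}
\delta(q_{\mathsf X\psi},a,\circ)&=q_\psi,\\
\delta(q_{\psi\mathsf R\chi},a,\circ)&=\delta(q_\chi,a,\circ)\wedge\bigl(\delta(q_\psi,a,\circ)\vee q_{\psi\mathsf R\chi}\bigr),\\
\delta(q_{\downarrow\psi},a,\circ)&=\delta(q_\psi,a,=)\text{ with each plain atom }p\text{ replaced by }{\downarrow}p.
\end{aligned}
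$$
Each formula is produced by one traversal of a subformula, in logarithmic space.

For configurations $F_0,F_1,\dots$, consider the condition
$$(F_{t+1}(e),F_{t+1}(d_t))\models\delta(q_\psi,a_t,e,d_t).\tag{4}$$
Condition (4) for $({\downarrow}\psi,t,e)$ is equivalent to (4) for $(\psi,t,d_t)$.

First let $F_t$ consist of all $(q_\psi,e)$ such that $\psi$ holds at $(t,e)$. Structural induction, unfolding the semantics by one step, shows that truth of $\psi$ at $(t,e)$ implies (4). So these configurations form a run, and every model of $\phi$ is accepted.

Conversely, in any infinite run, (4) implies that $\psi$ holds at $(t,e)$. This is again a structural induction, with two cases that are not immediate.

- For $\mathsf X\psi$, condition (4) puts $(q_\psi,e)$ in $F_{t+1}$. So (4) holds for $\psi$ at $t+1$, and the induction hypothesis applies.
- For $\psi\,\mathsf R\,\chi$, it implies that $\chi$ holds at $t$, and that either $\psi$ holds at $t$ or (4) holds for $\psi\,\mathsf R\,\chi$ at $t+1$. Iterating gives the semantics of $\mathsf R$.

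Hence every accepted word satisfies $\phi$.

### Hardness

Fix a deterministic one-tape machine deciding a language in ExpSpace, and let it repeat its halting configuration forever. For an input of length $\ell$, choose $m$ polynomial in $\ell$ such that $K=2^m\ge\ell+3$ and the machine stays within the first $K-2$ cells.

Write each configuration as a row of $K$ symbols from a fixed alphabet $\Gamma$. A row is a separator $\#$ followed by $K-1$ cells, with the state recorded in the scanned cell. The blank is $\square$. Concatenate the rows into $c_0c_1\cdots$. There is a fixed function $f:\Gamma^3\to\Gamma$ such that
$$c_{j+K}=f(c_{j-1},c_j,c_{j+1})\qquad(j\ge1).\tag{5}$$
This rule and $c_0,\dots,c_K$ determine the sequence. The input is accepted if and only if the rejecting state never appears.

Over $\Gamma\uplus\{0,1\}$, encode $c_j$ by a *block*: the letter $c_j$ followed by its $m$-bit *address* $j\bmod K$, least significant bit first. Abbreviate
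$$\mathsf G\psi=\bot\,\mathsf R\,\psi,\qquad \psi\,\mathsf W\,\chi=\chi\,\mathsf R\,(\psi\vee\chi),\qquad \mathsf Y=\mathsf X^{m+1},$$
$$\gamma=\bigvee_{c\in\Gamma}c,\qquad z=\gamma\wedge\bigwedge_{r=1}^m\mathsf X^r0 .$$
Thus $\mathsf W$ is weak until, $\gamma$ marks the start of a block, and $z$ marks the start of a row. Below, negation, including that implicit in $\Rightarrow$, $\Leftrightarrow$ and exclusive or $\oplus$, is applied only to formulas without $\mathsf R$. It can therefore be pushed to the atoms, where a negated letter becomes a disjunction of letters.

Take the conjunction of the following formulas.

**(a) The word consists of blocks with addresses $0,1,2,\dots$ modulo $K$.**
$$z\wedge\mathsf G\Bigl(\gamma\Rightarrow\mathsf Y\gamma\wedge\bigwedge_{r=1}^m\Bigl[\mathsf X^r(0\vee1)\wedge\Bigl(\mathsf Y\mathsf X^r1\Leftrightarrow\bigl(\mathsf X^r1\oplus\bigwedge_{1\le s<r}\mathsf X^s1\bigr)\Bigr)\Bigr]\Bigr).$$

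**(b) The first $K+1$ blocks are correct, and there is no rejection.** Take $\mathsf G\neg c$ for each symbol $c$ carrying the rejecting state, together with
$$\Bigl(\bigwedge_{j=0}^{\ell+1}\mathsf Y^jc_j\Bigr)\wedge\mathsf Y^{\ell+2}\Bigl(\bigl(\neg z\wedge(\gamma\Rightarrow\square)\bigr)\,\mathsf W\,(z\wedge\#)\Bigr).$$

**(c) Blocks that start with the same datum have the same address.** For $1\le r\le m$ and $b\in\{0,1\}$, take
$$\mathsf G\Bigl((\gamma\wedge\mathsf X^rb)\Rightarrow{\downarrow}\,\mathsf G\bigl((\gamma\wedge{\uparrow})\Rightarrow\mathsf X^rb\bigr)\Bigr).$$

**(d) The symbol prescribed by $f$ occurs in the next row with the same datum.** For $c,c',c''\in\Gamma$, take
$$\mathsf G\Bigl((c\wedge\mathsf Yc'\wedge\mathsf Y^2c'')\Rightarrow\mathsf Y{\downarrow}\mathsf X\Bigl(\neg z\ \mathsf W\ \Bigl(z\wedge\bigl((\mathsf X\neg z)\,\mathsf W\,({\uparrow}\wedge f(c,c',c''))\bigr)\Bigr)\Bigr)\Bigr).$$

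The conjunction has polynomial size and is computable in logarithmic space.

Suppose it has a model. By (a), $z$ holds infinitely often. When (d) stores the first datum of block $j\ge1$, its outer $\mathsf W$ reaches the start of the next row. Its inner $\mathsf W$ finds a block in that row that starts with the stored datum and the prescribed symbol. By (c), this is block $j+K$. So the block symbols obey (5). By (b), they describe the machine's computation, and it does not reject.

Conversely, suppose the machine accepts. Encode its computation, identify $\mathbb D$ with $\mathbb N$, and give every position of block $j$ the datum $j\bmod K$. This word satisfies (a)–(d). Theorem 5 follows. ∎
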